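# The fastest avalanche mixing of granular solids in a rotating 2D drum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avalanche mixing in a slowly rotated, partially filled 2D drum is studied for an arbitrary volume-conserving rearrangement of the granules in the avalanches. We derive an explicit lower bound on the mixing time. It is attained up to an absolute factor at every filling, and its constant is asymptotically exact near half and complete filling. There, complete mixing in the avalanches, so far regarded as the fastest regime, is slower by an unbounded factor. At every filling except one half, we also construct a time-independent rearrangement that homogenizes the material faster than exponentially.

PACS numbers: 64.75, 46.10

In avalanche mixing [1], granules turn rigidly with a partially filled upright drum and change their neighbors only while they fall along the free surface. The fractions differ only in color. When the angles of repose and of marginal stability are close, the problem is purely geometrical, and its only input besides the filling is the rule by which an avalanche carries the upper surface wedge to the lower one. We work in this limit. Finite wedges are treated in [2,3], and flowing layers, shear and noncircular drums in [4–6].

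Dorogovtsev solved the problem for three rules. If the material is completely mixed in each avalanche, the concentration relaxes as $e^{-t/\tau}$, and $\tau$ is known at all fillings [7]. If the wedge is inverted or slips as a whole, the motion is an explicit discrete mapping [8]. Complete mixing is stated in [3,7,8] to be the fastest possible regime. Its agreement with experiment is explained in [8] by the experiment lying between two limit rules that behave similarly. How fast can avalanche mixing really be? We shall answer this question by treating all rules at once. Complete mixing turns out not to be the fastest, and a rule lying between the two limit ones can be much faster than both.

Let the drum have unit radius, and let time be the angle of its turn. The material covers an arc $2\vartheta$ of the wall, where $0<\vartheta<\pi$. We put $\theta=\pi-\vartheta$ and assume $\vartheta\ne\pi/2$, since different wedges of a half filled drum never exchange material. For $\vartheta>\pi/2$, the core of radius $\cos\theta$ never reaches the surface and is excluded throughout.

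Let $z\sin\vartheta$ be the distance from the midpoint of the free surface, and let $u=z^2$. A granule deposited at $u$ on the lower half of the surface emerges at the same $u$ on the upper half. This passage takes the time [8]

$$
R(u)=\begin{cases}2\arctan(\sqrt u\,\tan\vartheta), & \vartheta<\pi/2,\\ 2\pi-2\arctan(\sqrt u\,\tan\theta), & \vartheta>\pi/2.\end{cases}\tag{1}
$$

A *rule* is a transition probability $K(u,du')$ from the upper half to the lower half. It defines the mapping

$$
t_{j+1}=t_j+R(u_j),\qquad u_{j+1}\ \text{drawn from}\ K(u_j,\cdot).\tag{2}
$$

The flux through the surface is proportional to $du$, so we require that $K$ preserve $du$. This is volume conservation. The rule may depend on time, and we call it *steady* if it does not. The two transformations of [8] are $u'=u$ and $u'=1-u$. Complete mixing draws $u'$ uniformly, independently of $u$.

We describe the position of a granule by $X=(u,\psi)$, where the phase $\psi\in[0,1)$ is the completed fraction of its current passage. Its squared distance from the axis is $\cos^2\vartheta+u\sin^2\vartheta$. Hence the normalized area, which every rule preserves, is

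$$
d\mu=\frac{R(u)}{m}\,du\,d\psi,\qquad m=\langle R\rangle .\tag{3}
$$

Here $\langle\cdot\rangle$ is the average over $0<u<1$.

Take $X_0$ distributed according to $\mu$. Let $D(t)$ be the total variation distance, i.e., the largest difference in the probability of an event, between the law of $(X_0,X_t)$ and $\mu\otimes\mu$. This function is nonincreasing. For every initial concentration $0\le c_0\le1$ of the black fraction, with mean $\bar c$,

$$
\int|c_t-\bar c|\,d\mu\le D(t).\tag{4}
$$

To see this, integrate $[c_0(X_0)-\frac12]\operatorname{sgn}[c_t(X_t)-\bar c]$ against the two laws. We define $t_{mix}(\varepsilon)=\inf\{t:D(t)\le\varepsilon\}$.

Our answers are expressed through a single time,

$$
T_0=\frac{\vartheta^2\tan^2\beta}{\tan\beta-\beta}\mp\vartheta,\qquad \beta=\min(\vartheta,\theta).\tag{5}
$$

Upper signs always refer to $\vartheta<\pi/2$. With $\delta=|\vartheta-\pi/2|$,

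$$
T_0\simeq2\vartheta\ \ (\vartheta\to0),\qquad T_0\simeq\frac{\pi^2}{4\delta}\ \ (\delta\to0),\qquad T_0\simeq\frac{3\pi^2}{\theta}\ \ (\theta\to0).\tag{6}
$$

We shall prove four statements. In them, $c$ and $C$ denote positive constants independent of the filling.

**(A)** For every rule and every filling,

$$
D(t)\ge1-\sqrt{t/T_0}.\tag{7}
$$

**(B)** As $\delta\to0$ or $\theta\to0$, there are time-dependent rules for which $D\to0$ at a time $[1+o(1)]T_0$. Thus, for each fixed $0<\varepsilon<1$,

$$
(1-\varepsilon)^2\,T_0\le\inf_{\text{rules}}t_{mix}(\varepsilon)\le[1+o(1)]\,T_0 .\tag{8}
$$

**(C)** Consider the steady rule that draws $u'$ uniformly with probability $p=|\sin2\vartheta|/(4\vartheta)$ and otherwise keeps $u'=u$. At every filling it gives

$$
D(t)\le Ce^{-ct/T_0}.\tag{9}
$$

**(D)** At every filling there is a steady rule for which

$$
D(t)\le \frac{C}{\Gamma(1+ct/T_0)} .\tag{10}
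$$

By (A) and (C), the shortest possible $t_{mix}(1/2)$ is of order $T_0$ at all fillings. For complete mixing, $\tau\simeq\pi/[16\delta^2\ln(1/\delta)]$ near half filling and $\tau\simeq18\pi/\theta^2$ near complete filling [7]. Statement (C) reduces these times to $O(1/\delta)$ and $O(1/\theta)$. In (D) the relaxation is faster than any exponential, so the characteristic time $\tau$ is zero.

We need some elementary properties of Eq. (1). Put

$$
b=R(1)=2\vartheta,\qquad \kappa=\sin\beta\cos\beta,\qquad \Lambda=b^2/\kappa ,
$$

and write $R=b\mp y$. At both kinds of filling, $u=\cot^2\beta\,\tan^2(\beta-y/2)$ with $0<y<2\beta$. For uniform $u$, the density and the mean of $y$ are therefore

$$
\varphi(y)=\cot^2\beta\,\frac{\tan(\beta-y/2)}{\cos^2(\beta-y/2)},\qquad
\Delta\equiv\langle y\rangle=2\cot^2\beta\,(\tan\beta-\beta).\tag{11}
$$

Thus $m=b\mp\Delta$ and $T_0=mb/(2\Delta)$.

The density decreases from $\varphi(0)=1/\kappa$, which gives $\kappa/2\le\Delta\le\beta$. The inequality $\beta\ge\kappa$ gives $\Delta\le2\kappa$. Since $\beta\le b/2$, we have

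$$
\frac\kappa2\le\Delta\le2\kappa,\qquad \kappa\le\frac b2\le m\le\frac{3b}2,\qquad R\le2b,\qquad \frac\Lambda8\le T_0\le\frac{3\Lambda}2 .\tag{12}
$$

By convexity, $\tan(\beta-y/2)\ge[1-y/(2\kappa)]\tan\beta$. Hence $\varphi(y)\ge[1-y/(2\kappa)]^3/\kappa$ for $y\le2\kappa$. Let $J$ be the interval of values of $R$ with $0\le y\le\kappa/4$. The density $f$ of $R$ then satisfies

$$
\frac1{2\kappa}\le f\le\frac1\kappa\quad\text{on }J.\tag{13}
$$

Finally, $\Pr(y>s)\le4\cot^2\beta/s^2$ and $y\le2\beta$. Consequently,

$$
\eta\equiv\frac{\langle y^2\rangle}{b\Delta}=O\!\left(\delta\ln\frac1\delta\right)\ \ (\delta\to0),\qquad \eta=O(\theta)\ \ (\theta\to0).\tag{14}
$$

We begin with the bound (A). Taken modulo 1, the phase is continuous through an avalanche and grows at the rate $1/R$. The difference $1/R-1/b$ has a fixed sign, so

$$
W=\int_0^t\left|\frac1R-\frac1b\right|dt'\equiv\pm\left(\psi_t-\psi_0-\frac tb\right)\pmod 1 .\tag{15}
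$$

The granule has the distribution (3) at every moment. Therefore, whatever the rule,

$$
\mathbb E W=\frac tm\left\langle\left|1-\frac Rb\right|\right\rangle=\frac{t}{2T_0}.\tag{16}
$$

Under $\mu\otimes\mu$, the right side of Eq. (15) is uniform modulo 1. Since $W$ is at least its fractional part, $\Pr(W>v)\ge1-v-D(t)$ for $0\le v\le1$. Integration gives $\mathbb EW\ge[1-D(t)]^2/2$, and Eq. (7) follows.

The bound survives coarse graining, so it also restricts deterministic rules such as those of [8]. Divide the phase into $k$ equal cells. Let $D_k(t)$ be the total variation distance between the law of the initial and final cell numbers and the uniform law on the $k^2$ pairs. Replacing the phases by the cell midpoints changes the right side of Eq. (15) by at most $1/k$. Under the uniform law, the result is uniform on $k$ equally spaced points. Hence $\Pr(W>v)\ge1-v-3/k-D_k(t)$, and $D_k(t)\ge1-3/k-\sqrt{t/T_0}$.

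Let us check that complete mixing is slow by the same measure $D$. Given $X_0$, the first avalanche occurs at a known time $t_1$. The later ones occur at times $t_1+S_j$, where $S_j$ is a sum of $j$ independent copies of $R$. Take $n=\lceil t/m\rceil+1$. By Kolmogorov's inequality, $|S_j-jm|\le m/8$ for all $j\le n$ with probability at least $1-64n\langle y^2\rangle/m^2$. On this event, $\psi_t$ lies in an arc of length $1/4$ determined by $X_0$ and $t$. Thus

$$
D(t)\ge\frac34-64\left(\frac tm+2\right)\frac{\langle y^2\rangle}{m^2},\qquad
t_{mix}(1/2)\ge\frac{m^3}{256\langle y^2\rangle}-2m .\tag{17}
$$

For small $\eta$, this time exceeds $cT_0/\eta$. By Eq. (14), its ratio to $T_0$ diverges in both limits.

Moreover, complete mixing is never faster than exponential. The entire function $1-\langle e^{-\lambda R}\rangle$ has exponential type and a simple zero at the origin, and it tends to 1 as $\lambda\to+\infty$. It is therefore not of the form $A\lambda e^{B\lambda}$, and by Hadamard's theorem it has another zero $\lambda$. Then $c_t=\frac12+a\operatorname{Re}e^{\lambda(t-\psi R)}$, with small $a$, is an exact solution. These are the modes found in [7].

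Next we prove (C). Its mechanism is that a granule keeps its passage time for many turns, so that phase differences accumulate linearly instead of diffusively. The same effect of persistence underlies Taylor dispersion [9] and the acceleration of Markov chains by lifting [10].

Here $p=\kappa/b=b/\Lambda\le1/2$. Successive uniform draws of $u$ are separated by independent times $NR$, where $N$ is independent of $R$ and $\Pr(N=n)=p(1-p)^{n-1}$. Write $J=[R_1,R_2]$, so that $R_1\ge7b/8$ and $R_1R_2\le9b^2/8$.

For $5\Lambda\le s\le9\Lambda$, the interval $[s/R_2,s/R_1]$ has length at least $2s/(9\Lambda)>1$. It contains an integer $n$, and $n<11/p$. By Eq. (13), the density of $NR$ at $s$ is at least

$$
\frac{p(1-p)^{n-1}}{2\kappa n}\ge\frac{4^{-11}}{22\Lambda}.\tag{18}
$$

From any starting point, a granule undergoes at least $\lfloor1/p\rfloor\ge1/(2p)$ avalanches by the time $2\Lambda$. Its first uniform draw thus occurs by then with probability at least $1-e^{-1/2}$. By Eq. (18), the time of its second draw has density at least $c/\Lambda$ on $[7\Lambda,9\Lambda]$.

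The motion after a draw is independent of the past. Hence the laws of $X_{9\Lambda}$ for all starting points share a common part whose mass $c'$ is an absolute constant. Iterating, as in Doeblin's argument, we get $D(t)\le(1-c')^{\lfloor t/(9\Lambda)\rfloor}$. Together with Eq. (12), this is Eq. (9).

We turn to (B), where $\eta\to0$. Since $\Delta/b\le\eta$, we have $y/b\to0$ in probability, $m/b\to1$ and $T_0/b\to\infty$. The proof of (A) shows what is needed: at the time $T_0$, the quantity $W$ must be nearly uniform on $(0,1)$. We achieve this by sorting the granules into classes with equally spaced drifts.

Choose integers $k\to\infty$ with $k\eta\to0$. By Khinchine's theorem [11], a nonnegative variable with a decreasing density can be represented as $y=UY$, with $U$ uniform on $(0,1)$ and independent of $Y$. Here $\mathbb EY=2\Delta$. The conditional probabilities, given $y$, of the events $(i-1)/k<U\le i/k$ form a partition of unity on the $u$ axis.

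The Dvoretzky–Wald–Wolfowitz theorem [12] replaces a finite partition of unity by a partition into sets, keeping its integrals against finitely many finite nonatomic measures. Applied to $du$ and $y\,du$, it gives sets $B_1,\dots,B_k$ of measure $1/k$ on which the mean values of $y$ are

$$
\Delta_i=(2i-1)\Delta/k .\tag{19}
$$

Use complete mixing for $0<t\le b$. For $b<t\le T_0$, mix completely inside each $B_i$ separately.

Under $\mu$, the time $t_1$ of the first avalanche has density $\Pr(R>t_1)/m$, so $t_1/b$ is asymptotically uniform on $(0,1)$. Choose $h\to0$ so slowly that $\Pr(y>hb)\to0$. Discarding a set of vanishing measure, fix a starting point with $hb<t_1<(1-h)b$. The estimates below are uniform over such points.

With probability tending to 1, exactly one avalanche occurs before the time $b$. It assigns a uniformly distributed class $i$, which the granule then keeps. Given $i$, the successive values of $y$ are independent, with mean $\Delta_i$ and variance at most $k\langle y^2\rangle$. For $n=\lceil T_0/b\rceil+3$ we have $nk\langle y^2\rangle/b^2=O(k\eta)\to0$. Kolmogorov's inequality therefore gives, with probability tending to 1,

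$$
t_{j+1}=t_1+jb\mp j\Delta_i+o(b)\quad\text{for all }j\le n,\tag{20}
$$

up to and including the first avalanche after $T_0$.

Denote the time of that avalanche by $T_0+t'$. For $j=T_0/b+O(1)$ we have $j\Delta_i=b(i-\frac12)/k+o(b)$. Thus $t'\le b+o(b)$ and

$$
t'\equiv t_1-T_0\mp b\,(i-\tfrac12)/k+o(b)\pmod b .\tag{21}
$$

It follows that $t'/b$ converges in distribution to the uniform law on $(0,1)$.

A short final stage turns this into convergence in total variation. Take a second granule, distributed according to $\mu$ at the time $T_0$, and let $t''$ be its waiting time to the next avalanche. The variable $t''/b$ has the same limit law. After enlarging $h$, still with $h\to0$, we may assume that $h\ge\Delta/b$ and couple the granules so that $|t'-t''|\le hb$ with probability tending to 1.

Put $N=\lceil\sqrt h\,b/\Delta\rceil$. After the time $T_0$, use complete mixing for a time $b$, then $u'=u$ for a time $(N-1)b$, and then complete mixing for a time $b$. Since $N\Delta=o(b)$, with probability tending to 1 each granule has exactly one avalanche in each of these $N+1$ intervals of length $b$. Their last avalanches occur at

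$$
T_0+t'+N(b\mp y')\quad\text{and}\quad T_0+t''+N(b\mp y''),
$$

where $y'$ and $y''$ are the values drawn in the first interval.

A shift by $s$ changes the decreasing density $\varphi$ by at most $|s|/\kappa$ in total variation. We can therefore couple $y'$ and $y''$ so that these two times coincide, except with probability at most $hb/(N\kappa)\le2\sqrt h$. At this common avalanche we give both granules the same new $u$, and they move together afterwards. The second granule always has the law $\mu$. Hence $D(T_0+(N+1)b)\to0$. As $(N+1)b=o(T_0)$, statement (B) is proved.

It remains to prove (D). Put

$$
\ell=\kappa/32,\qquad M=\lceil4b/\ell\rceil,\qquad L=2^{12}Mb ,\tag{22}
$$

so that $L\le CT_0$ by Eq. (12). The main step is the following statement.

*Let $g$ be any probability density on $(L,\infty)$ that is continuous, positive and of finite mean. Then there is a steady rule under which the motion of a granule splits into independent, identically distributed cycles whose duration has exactly the density $g$.*

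The construction stacks sets into towers, as is usual in ergodic theory. Return times are prescribed for a given ergodic system in [13,14]. Here the system itself is to be chosen, and the cycles must be independent.

Since $R(u)$ is monotone, we label a passage by its duration. A set $A$ of durations has the *weight* $\nu(A)=\int_Af\,dR$ and the *volume* $V(A)=\int_ARf\,dR$. The total volume is $m$. To *send* $A$ to a set $A'$ of equal weight means to redistribute the granules arriving in $A$ according to $\nu$ conditioned on $A'$. A family of such transfers is a steady rule if its sources form a partition and so do its targets, up to null sets.

First we reserve sets $Z_1,Z_2,\dots$ that will serve to adjust the duration of a cycle. Take two disjoint intervals $I',I''\subset J$ of length $\ell$. Split $I'$ into intervals $Z_n'$ of length $2^{-n}\ell$. Rescale $I''$ to $[0,1)$, and let $Q_n$ consist of the points whose binary digits in the places $n^2+1,\dots,n^2+n$ all equal 1. Put $Z_n''=Q_n\setminus\bigcup_{j>n}Q_j$.

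The blocks of digits do not overlap, and $\prod_{j>n}(1-2^{-j})\ge1/2$. In the original scale, the disjoint sets $Z_n''$ therefore have lengths between $2^{-n-1}\ell$ and $2^{-n}\ell$. Inside $I''$, the set $Z_n''$ is periodic with period $2^{-n}\ell$. For $Z_n=Z_n'\cup Z_n''$, Eqs. (12) and (13) give

$$
\sum_{j\ge n}V(Z_j)\le2^{-n-1}m .\tag{23}
$$

Take independent uniform points of $Z_n'$ and $Z_n''$. The length of $Z_n'$ is a period of $Z_n''$, so their sum has density exactly $1/\ell$ on an interval of length at least $\ell/2$. Condition this sum to lie in a subinterval $[\zeta-\ell/8,\zeta+\ell/8]$. This event has probability $1/4$, and the conditioned sum is uniform. Two conditioned pairs can thus be coupled so that their four points add up to exactly $2\zeta$.

Repeat this $M$ times. The center $\zeta$ can range over an interval of length $\ell/4$, so the total $2M\zeta$ ranges over an interval of length $M\ell/2\ge2b$. Hence there is a number $H_n\le8Mb$ such that every value in $[H_n-2b,H_n]$ is the exact sum of a random sequence of $4M$ points of $Z_n$. We call it an adjusting sequence. Each of its points has density at most $2^{n+3}/\ell\le2^{n+9}f$, and each of $Z_n'$ and $Z_n''$ receives $2M$ points. The mean number of points in a set $A\subset Z_n$ is therefore at most

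$$
2^{n+10}M\,\nu(A).\tag{24}
$$

Now we build the cycles in stages. Let $r_0=\alpha g$, with $\alpha$ fixed by $\int sr_0(s)\,ds=m$. Stage $n$ will use some new sets to form routes whose durations, counted with their weights, have a density $g_n$. Put $r_n=r_{n-1}-g_n$ and $v_n=\int sr_n(s)\,ds$. We maintain three properties:

1. The function $r_n$ is continuous and positive on $(L,\infty)$.
2. The unused set has volume $v_n$, and $|v_n-2^{-n}m|<2^{-n-2}m$.
3. The sets $Z_j$ with $j>n$ are unused.

They hold for $n=0$. Suppose that they hold for $n-1$. Choose a continuous $q\ge0$ with compact support in $(L,\infty)$ such that

$$
q<r_{n-1},\qquad\int sq(s)\,ds=v_{n-1}-2^{-n}m .\tag{25}
$$

A cutoff of $r_{n-1}$, multiplied by a suitable constant smaller than 1, will do. Its mass $w=\int q\,ds$ is less than $2^{1-n}m/L$.

By Eq. (23), the unused set outside $\bigcup_{j\ge n}Z_j$ has volume at least $\int sq\,ds+2^{-n-1}m$. Take from it a set $E$ of weight $2w$. This is possible because such a set has volume at most $4bw<2^{-n-1}m$. From the rest, take a set $G$ that is bounded away from $R=0$ and has $V(G)\ge\int sq\,ds$.

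Cut $E$ into finitely many pieces of diameter at most $h$, where $h$ is a new small parameter. Split the $i$th piece into two sets $E_i'$ and $E_i''$ of equal weight $w_i$, so that $\sum_iw_i=w$. Independent passages through these two sets take a total time $e_i+\xi_i$. Here $e_i\le4b$ is a constant and $0\le\xi_i\le2h$. The density $\chi_i$ of $\xi_i$ is uniformly continuous, being a convolution of two bounded densities.

For each $i$, consider the following auxiliary random sequence. Draw a target $S$ with density $q/w$, and note that $S-H_n>e_i$. Starting from $e_i$, add independent points of $G$, drawn according to $\nu$, until the sum first reaches $S-H_n$. The overshoot is less than $2b$, so an adjusting sequence brings the sum exactly to $S$. The number of terms is bounded by a number $N$ that does not depend on $h$.

Summed over $i$ with the weights $w_i$, these sequences visit each set $A\subset G\cup Z_n$ at most $\nu(A)$ times on average. For $A\subset Z_n$, this follows from Eq. (24), since

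$$
2^{n+10}Mw<2^{11}Mm/L<1 .\tag{26}
$$

For $A\subset G$, Wald's identity shows that the weighted mean number of visits is $\alpha_G\nu(A)$, with $\alpha_G$ independent of $A$. The time spent in $G$ does not exceed $S$. Hence $\alpha_GV(G)\le\int sq\,ds\le V(G)$, and $\alpha_G\le1$.

This bound lets us imitate the auxiliary sequences by a rule without memory. Cut $G$ and $Z_n$ into finitely many cells of diameter at most $h'$. Suppose that the $i$th sequence follows a given list of cells with probability $P>0$. For each entry of the list, choose a subset of that cell of weight $w_iP$, and call the resulting list of subsets a tower. By the bound just proved, the total weight requested from a cell does not exceed its weight. As $\nu$ has no atoms, all the subsets of all the towers can be chosen disjoint.

Send $E_i'$ to $E_i''$. Send $E_i''$ to the union of the first sets of the towers belonging to $i$, which has weight $w_i$. Within each tower, send every set except the last to the next one. These are the routes of stage $n$.

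A route starting in $E_i'$ lasts a time $\xi_i+S_i$, where $S_i$ is independent of $\xi_i$ and can be coupled to $S$ with $|S_i-S|\le Nh'$. Therefore $g_n$ is continuous, and

$$
g_n\to\sum_i\frac{w_i}{w}\,\chi_i*q\quad\text{uniformly as }h'\to0 .\tag{27}
$$

The right side tends to $q$ uniformly as $h\to0$. Also, the support of $g_n$ lies within a distance $2h+Nh'$ of the support of $q$.

On a compact neighborhood of the latter support, $r_{n-1}-q$ has a positive minimum. Choosing first $h$ and then $h'$ small enough, we obtain property 1 and the inequality in property 2. The volume used at this stage is exactly $\int sg_n\,ds$, because each set is traversed with its own weight and according to $\nu$. No $Z_j$ with $j>n$ has been touched. This completes the induction.

Since $v_n\to0$, the stages use up almost all durations, and $\sum_ng_n=\alpha g$ almost everywhere. The last sets of all towers have total weight $\alpha$, as do the sets $E_i'$ of all stages. Send the former union to the latter. Now the sources and the targets both form partitions, so we have a steady rule. This last transfer erases the memory of a granule and starts a new cycle, whose duration has the density $g$. The italicized statement is proved.

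We still have to choose $g$ so that the timing of the cycles is forgotten quickly. For this we use two classical functions of number theory. The Dickman function $\rho$ equals 1 on $[0,1]$ and continues by $v\rho'(v)=-\rho(v-1)$. The Buchstab function $\omega$ vanishes for $v<1$, equals $1/v$ on $[1,2]$ and continues by $[v\omega(v)]'=\omega(v-1)$. It is known [15] that

$$
0<\rho(v)\le\frac1{\Gamma(v+1)},\qquad\int_0^\infty\rho\,dv=e^\gamma,\qquad\omega(\infty)=e^{-\gamma},\qquad|\omega'(v)|\le\rho(v)\ \ (v>1),\tag{28}
$$

where $\gamma$ is Euler's constant. Their Laplace transforms satisfy $1+\hat\omega(\lambda)=1/[\lambda\hat\rho(\lambda)]$ [15].

Let a cycle last longer than $s$ with probability $\rho(s/L)$. Its density $g(s)=\rho(s/L-1)/s$ is continuous and positive on $(L,\infty)$, and its mean is $e^\gamma L$. Since $1-\hat g(\lambda)=\lambda L\hat\rho(\lambda L)$, we have $\hat g/(1-\hat g)=\hat\omega(\lambda L)$. Thus, if a cycle starts at time zero, later cycles start with the density

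$$
\sum_{j\ge1}g^{*j}(t)=\frac1L\,\omega(t/L).\tag{29}
$$

A cycle visits each set $A$ of the construction with probability $\nu(A)/\alpha$, so $\mu$ is the stationary state of this sequence of cycles. In that state, the age $a$ of the current cycle has the density $e^{-\gamma}\rho(a/L)/L$. The time $r$ remaining until the end of the cycle has the same law.

Condition on $X_0$ and on the initial remaining time $r$, and suppose that $r\le t/3$. By Eq. (29), the age at time $t$ has the density

$$
\frac1L\,\omega\!\left(\frac{t-r-a}{L}\right)\rho(a/L),\qquad 0<a\le t/3 .\tag{30}
$$

Given such an age, the position has the same law as in the stationary state. Put $v=t/(3L)$. The events $r>t/3$ and $a>t/3$ each have stationary probability $e^{-\gamma}\int_v^\infty\rho$. Comparing Eq. (30) with the stationary density and using Eq. (28), we find for $v\ge1$

$$
D(t)\le2e^{-\gamma}\int_v^\infty\rho(v')\,dv'+\sup_{v'\ge v}\left|e^\gamma\omega(v')-1\right|\le3\int_v^\infty\frac{dv'}{\Gamma(v'+1)} .\tag{31}
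$$

The last expression is at most $C/\Gamma(v+1)$. Since $L\le CT_0$ and $D\le1$, this proves Eq. (10).

In conclusion, the fastest avalanche mixing takes a time of the order of $T_0$, given by Eq. (5), at every filling. Near half and complete filling, $T_0$ is asymptotically the exact time needed for thorough mixing. Complete mixing in the avalanches is not extremal. Its mixing time exceeds $T_0$ by an unbounded factor in these limits, and at every filling another steady rule relaxes faster at long times.

The rule (C) lies between complete mixing and the inversion $z'=z$, which never mixes different radii, yet in these limits it is much faster than both. Lying between the two regimes is therefore not by itself a reason for a material to follow the curve $\tau(\vartheta)$ of [7]. The rule (D) uses arbitrarily fine sets. It shows what the geometry permits and is not proposed as a model of a real powder. We have not optimized the constants in Eqs. (9) and (10), and the exact constant for steady rules, or at intermediate fillings, remains undetermined.

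**References**

[1] G. Metcalfe, T. Shinbrot, J. J. McCarthy, and J. M. Ottino, Nature **374**, 39 (1995).

[2] B. A. Peratt and J. A. Yorke, Europhys. Lett. **35**, 31 (1996); Physica D **118**, 293 (1998).

[3] S. N. Dorogovtsev and J. F. F. Mendes, *Time of avalanche mixing of granular materials in a half filled rotated drum*, arXiv:cond-mat/0007386.

[4] T. Elperin and A. Vikhansky, Europhys. Lett. **43**, 17 (1998); Chaos **9**, 910 (1999).

[5] D. V. Khakhar, J. J. McCarthy, J. F. Gilchrist, and J. M. Ottino, Chaos **9**, 195 (1999).

[6] J. M. N. T. Gray, J. Fluid Mech. **441**, 1 (2001).

[7] S. N. Dorogovtsev, Europhys. Lett. **41**, 25 (1998); arXiv:cond-mat/9711228.

[8] S. N. Dorogovtsev, *Avalanche mixing of granular solids in a rotating 2D drum and discrete mapping*, arXiv:cond-mat/9807307.

[9] G. I. Taylor, Proc. R. Soc. London A **219**, 186 (1953).

[10] P. Diaconis, S. Holmes, and R. M. Neal, Ann. Appl. Probab. **10**, 726 (2000).

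[11] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, New York, 1971), Sec. V.9.

[12] A. Dvoretzky, A. Wald, and J. Wolfowitz, Pacific J. Math. **1**, 59 (1951).

[13] D. Rudolph, Math. Z. **150**, 201 (1976).

[14] S. Alpern, Ergodic Theory Dynam. Systems **1**, 135 (1981).

[15] G. Tenenbaum, *Introduction to Analytic and Probabilistic Number Theory* (Cambridge University Press, Cambridge, 1995), Chaps. III.5 and III.6.
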